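\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{theorem*}{Theorem}

\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\V}{\mathcal V}
\newcommand{\J}{\mathcal J}
\newcommand{\bq}{\mathbf q}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bz}{\mathbf z}
\newcommand{\fp}{\mathfrak p}

\begin{document}

\title[A short proof of the strong Nullstellensatz]{A Short Proof of the Strong Hilbert Nullstellensatz for slice regular polynomials in several quaternionic variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

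\begin{abstract}
We give a short proof of the strong Nullstellensatz for right ideals of slice regular polynomials, a theorem due to Gori, Sarfatti and Vlacci and to Alon and Paran. The proof needs no description of the zero sets, and it assumes no earlier quaternionic Nullstellensatz. Both inclusions rest on one proposition, obtained by diagonalizing $n$ commuting complex linear operators. The only other tool is the classical commutative Nullstellensatz.
\end{abstract}

\maketitle

\section{Introduction}

Over the complex numbers, Hilbert's Nullstellensatz says that the zero set of a polynomial ideal determines the radical of that ideal. Quaternionic analogues were obtained by Alon and Paran \cite{AP1}, who evaluate polynomials at points with commuting components, and by Gori, Sarfatti and Vlacci \cite{GSV1}, who evaluate them at all points and treat the case of two variables. The purpose of this note is to give a simpler proof of the theorem for all points and any number of variables.

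We work in the ring $\HH[q_1,\ldots,q_n]$ of slice regular polynomials, with the slice product $*$. For a right ideal $I$, let $\V(I)\subseteq\HH^n$ be its zero set, and let $\V_c(I)$ consist of the zeros with commuting components. For $Z\subseteq \HH^n$, let $E_Z$ be the set of polynomials vanishing on $Z$, and let $\J(Z)$ be the right ideal generated by $E_Z$. The radical $\sqrt I$ is the intersection of the completely prime right ideals containing $I$. The result, proved independently in \cite{GSV2} and \cite{AP2}, is the following.

\begin{theorem*}
Every right ideal $I$ of $\HH[q_1,\ldots,q_n]$ satisfies
\[\J(\V(I))=\sqrt I.\]
\end{theorem*}

\noindent The proofs known to us combine two separate theorems:
\[
\text{(A)}\quad E_{\V_c(I)}=\sqrt I,\qquad\qquad \text{(B)}\quad E_{\V(I)}=E_{\V_c(I)}.
\]
Statement (A) is the central Nullstellensatz of \cite{AP1}; see \cite{Ar,C2,CS} for other proofs and refinements. Statement (B) is proved by constructing spheres inside $\V(I)$. This is done in \cite{GSV2} with balloons and an induction on $n$, and in \cite{AP2} with a binary tree of spheres. The simplest earlier proof of (B) that we know is due to Alon, Chapman and Paran \cite{ACP}. They split a zero into commuting blocks, show by induction that $\V(I)$ contains the corresponding product of spheres, and then interpolate multi-affine functions on that product.

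Here (A) and (B) are both proved in full, by a common argument. To a point $\ba\in\HH^n$ we attach the ideal $N_\ba$ generated by the real minimal polynomials of its components. We show that a polynomial vanishing on $\V_c(I)$ belongs to $I+N_\ba$ for every $\ba$. If $\ba\in\V(I)$, then all of $I+N_\ba$ vanishes at $\ba$, and (B) follows at once. No spheres are constructed, and it never matters which components of $\ba$ commute. For (A), linear algebra over a field and Hilbert's theorem provide a suitable point $\ba\in\CC^n$.

The tools have classical sources. Proposition \ref{key} is a quaternionic form of Seidenberg's lemma \cite{Se} that an ideal containing a separable polynomial in each variable is radical. Its proof adapts the eigenvector method for zero-dimensional ideals \cite[Chapter 2]{CLO}. Proposition \ref{prime} is in substance a known property of prime submodules \cite{C1,C3}, and the localization in its proof is also used in \cite[Section 4]{CS}. What we have not found in the literature is the use of $I+N_\ba$ at a point with non-commuting components, and the resulting common proof of (A) and (B). The geometric descriptions of $\V(I)$ in \cite{GSV2,AP2,ACP} are of independent interest and are not recovered here.

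Section \ref{s2} fixes the notation. Section \ref{s3} deals with right ideals that contain some $N_\ba$, and Section \ref{s4} contains the proof of the theorem.

\section{Background on quaternionic slice regular polynomials}\label{s2}

Let $\HH=\RR+\RR i+\RR j+\RR k$ be the skew field of quaternions, and let $\CC=\RR+\RR i\subset\HH$. For $\ell\in\mathbb N^n$ we write $\bq^\ell=q_1^{\ell_1}\cdots q_n^{\ell_n}$. A \emph{slice regular polynomial} is a finite sum $P=\sum_\ell \bq^\ell c_\ell$ with $c_\ell\in\HH$. Its value at $\ba=(a_1,\ldots,a_n)\in\HH^n$ is
\[P(\ba)=\sum_\ell \ba^\ell c_\ell=\sum_\ell a_1^{\ell_1}\cdots a_n^{\ell_n}c_\ell .\]
These polynomials form a ring $\HH[\bq]=\HH[q_1,\ldots,q_n]$, whose product is determined by
\[(\bq^\ell c)*(\bq^m d)=\bq^{\ell+m}cd .\]
The subring $\RR[\bq]$ of polynomials with real coefficients is central. Right multiplication by constants makes $\HH[\bq]$ a right vector space over $\HH$. Every right ideal is a subspace, and every evaluation $P\mapsto P(\ba)$ is right $\HH$-linear.

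\begin{definition}
For a right ideal $I$ of $\HH[\bq]$ and a subset $Z$ of $\HH^n$, put
\begin{align*}
\V(I)&=\{\ba\in\HH^n : P(\ba)=0 \text{ for all } P\in I\},\\
\V_c(I)&=\{\ba\in\V(I) : a_sa_t=a_ta_s \text{ for all } s,t\},\\
E_Z&=\{P\in\HH[\bq] : P(\ba)=0 \text{ for all } \ba\in Z\}.
\end{align*}
The right ideal generated by $E_Z$ is denoted by $\J(Z)$.
\end{definition}

\noindent We abbreviate $E_{\{\ba\}}$ to $E_\ba$. This set is always closed under addition, but it need not be a right ideal. Note that $E_\varnothing=\HH[\bq]$.

\begin{definition}[\cite{Re,AP1}]
A right ideal $L$ is \emph{completely prime} if the conditions $P*L\subseteq L$ and $P*Q\in L$ imply that $P\in L$ or $Q\in L$. The \emph{radical} $\sqrt I$ of a right ideal $I$ is the intersection of the completely prime right ideals containing $I$.
\end{definition}

\noindent An empty intersection is understood to be $\HH[\bq]$, so it makes no difference whether $L$ is required to be proper. The next lemma is known (see \cite{AP1} and \cite[Corollary 2.10]{Re}); we include a direct proof.

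\begin{lemma}\label{point}
If the components of $\bb\in\HH^n$ commute, then $E_\bb$ is a completely prime right ideal.
\end{lemma}

\begin{proof}
Since the components commute, $(P*\bq^\ell c)(\bb)=\bb^\ell P(\bb)c$. Hence $E_\bb$ is a right ideal. Suppose that $P*E_\bb\subseteq E_\bb$. For any $Q$ we have $Q-Q(\bb)\in E_\bb$, so $P*(Q-Q(\bb))$ vanishes at $\bb$. This says that $(P*Q)(\bb)=P(\bb)Q(\bb)$. Thus $P*Q\in E_\bb$ forces $P(\bb)=0$ or $Q(\bb)=0$.
\end{proof}

\noindent Apart from linear algebra, the only result we quote is Hilbert's Nullstellensatz, in the following form.

\begin{theorem}[{\cite[Chapter IX, Theorem 1.5]{La}}]\label{hilbert}
Let $\fp$ be a prime ideal of the commutative ring $\RR[\bq]$, and let $g\in\RR[\bq]\setminus\fp$. Then there is a common zero $\bz\in\CC^n$ of $\fp$ with $g(\bz)\neq0$.
\end{theorem}

\section{Vanishing sets of right ideals containing minimal polynomials}\label{s3}

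The minimal polynomial over $\RR$ of a quaternion $a$ is
\[
M_a(x)=\begin{cases} x-a & \text{if } a\in\RR,\\ x^2-2\,{\rm Re}(a)\,x+|a|^2 & \text{if } a\notin\RR.\end{cases}
\]
It has real coefficients, it vanishes at $a$, and its roots in $\CC$ are simple.

\begin{definition}
For $\ba\in\HH^n$ we denote by $N_\ba$ the ideal
\[N_\ba=M_{a_1}(q_1)*\HH[\bq]+\cdots+M_{a_n}(q_n)*\HH[\bq].\]
\end{definition}

\begin{lemma}\label{vanish}
For every $\ba\in\HH^n$ we have $N_\ba\subseteq E_\ba$.
\end{lemma}

\begin{proof}
Since $M_{a_s}$ has real coefficients, the value of $M_{a_s}(q_s)*\bq^\ell c$ at $\ba$ is
\[a_1^{\ell_1}\cdots\big(a_s^{\ell_s}M_{a_s}(a_s)\big)\cdots a_n^{\ell_n}c=0.\]
Every element of $N_\ba$ is a sum of such polynomials.
\end{proof}

\noindent We now show that a right ideal containing some $N_\ba$ is determined by its zeros with commuting components.

\begin{proposition}\label{key}
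Let $K$ be a right ideal that contains $N_\ba$ for some $\ba\in\HH^n$. If $P\notin K$, then $P(\bb)\neq0$ for some $\bb\in\V_c(K)$.
\end{proposition}

\begin{proof}
Let $W$ be the set of right $\HH$-linear maps $\lambda:\HH[\bq]\to\HH$ that vanish on $K$. It is a complex vector space, with $(z\lambda)(Q)=z\,\lambda(Q)$ for $z\in\CC$. It has finite dimension, because modulo $N_\ba$ every polynomial reduces to one of degree at most $1$ in each variable. As $q_s$ is central, $q_s*K\subseteq K$, and so the formulas
\[(T_s\lambda)(Q)=\lambda(q_s*Q),\qquad s=1,\ldots,n,\]
define commuting $\CC$-linear operators on $W$. Moreover
\[\big(M_{a_s}(T_s)\lambda\big)(Q)=\lambda\big(M_{a_s}(q_s)*Q\big)=0.\]
Since $M_{a_s}$ has simple roots, each $T_s$ is diagonalizable. Therefore $W$ is spanned by common eigenvectors of $T_1,\ldots,T_n$.

Since $P$ lies outside the subspace $K$, some element of $W$ is non-zero at $P$. Hence there is a common eigenvector $\lambda$ with $\lambda(P)\ne0$. Write $T_s\lambda=z_s\lambda$ with $z_s\in\CC$, and put $u=\lambda(1)$. Then $\lambda(\bq^\ell c)=\bz^\ell u\,c$, and $u\neq0$ because $\lambda\neq0$. The point
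\[\bb=(u^{-1}z_1u,\ldots,u^{-1}z_nu)\]
has commuting components and satisfies $\bz^\ell u=u\,\bb^\ell$. Consequently
\begin{equation}\label{eigen}
\lambda(Q)=u\,Q(\bb)\qquad\text{for all } Q\in\HH[\bq].
\end{equation}
Thus $\bb\in\V_c(K)$ and $P(\bb)\neq0$.
\end{proof}

\section{Proof of the Strong Hilbert Nullstellensatz in several quaternionic variables}\label{s4}

We begin with statement (B), which is \cite[Theorem 1.1]{AP2} and \cite[Theorem 4.1]{GSV2}.

\begin{theorem}\label{B}
Let $I$ be a right ideal of $\HH[\bq]$. If $P$ vanishes on $\V_c(I)$, then $P$ vanishes on $\V(I)$.
\end{theorem}

\begin{proof}
Let $\ba\in\V(I)$. The polynomial $P$ vanishes on the subset $\V_c(I+N_\ba)$ of $\V_c(I)$, so $P\in I+N_\ba$ by Proposition \ref{key}. Both $I$ and $N_\ba$ vanish at $\ba$, the latter by Lemma \ref{vanish}. Hence $P(\ba)=0$.
\end{proof}

\noindent The next result allows us to apply Proposition \ref{key} to completely prime right ideals as well.

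\begin{proposition}\label{prime}
Let $L$ be a completely prime right ideal, and let $P\notin L$. Then $P\notin L+N_\bz$ for some $\bz\in\CC^n$.
\end{proposition}

\begin{proof}
Put $\fp=L\cap\RR[\bq]$. Every $f\in\RR[\bq]$ is central, so $f*L\subseteq L$. Complete primeness therefore gives
\begin{equation}\label{cancel}
f\in\RR[\bq]\setminus\fp\ \text{ and }\ f*Q\in L\quad\Longrightarrow\quad Q\in L.
\end{equation}
Since $1\notin L$, it follows that $\fp$ is a prime ideal of $\RR[\bq]$. Let $F$ be the field of fractions of $\RR[\bq]/\fp$. Write each $Q\in\HH[\bq]$ as $Q_0+Q_1i+Q_2j+Q_3k$ with $Q_r\in\RR[\bq]$, and let $v(Q)\in F^4$ be the class of $(Q_0,Q_1,Q_2,Q_3)$ modulo $\fp$. The map $v$ is $\RR[\bq]$-linear, and its kernel is contained in $L$ because $\fp\subseteq L$.

The vector $v(P)$ is not in the $F$-span of $v(L)$. Otherwise, clearing denominators, we would get $v(f*P)\in v(L)$ for some $f\in\RR[\bq]\setminus\fp$. Then $f*P\in L$, and \eqref{cancel} would give $P\in L$. So there is a linear form on $F^4$ that vanishes on $v(L)$ but not at $v(P)$. Clearing its denominators, we find $f_0,\ldots,f_3\in\RR[\bq]$ such that the $\RR[\bq]$-linear map
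\[\varphi:\HH[\bq]\to\RR[\bq],\qquad \varphi(Q)=f_0Q_0+f_1Q_1+f_2Q_2+f_3Q_3,\]
satisfies $\varphi(L)\subseteq\fp$ and $\varphi(P)\notin\fp$.

By Theorem \ref{hilbert}, there is a common zero $\bz\in\CC^n$ of $\fp$ with $\varphi(P)(\bz)\neq0$. The additive map $Q\mapsto\varphi(Q)(\bz)$ vanishes on $L$. It also vanishes on $N_\bz$, since $\varphi(M_{z_s}(q_s)*Q)=M_{z_s}(q_s)\,\varphi(Q)$. As it does not vanish at $P$, we conclude that $P\notin L+N_\bz$.
\end{proof}

\noindent We can now prove the main theorem, together with statement (A).

\begin{theorem}\label{main}
For every right ideal $I$ of $\HH[q_1,\ldots,q_n]$,
\[\J(\V(I))=E_{\V(I)}=E_{\V_c(I)}=\sqrt I.\]
\end{theorem}

\begin{proof}
For each $\bb\in\V_c(I)$, the set $E_\bb$ is a completely prime right ideal containing $I$, by Lemma \ref{point}. Combining this with Theorem \ref{B}, we get
\[\sqrt I\subseteq E_{\V_c(I)}\subseteq E_{\V(I)}.\]
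Conversely, let $P\notin\sqrt I$, and choose a completely prime right ideal $L\supseteq I$ with $P\notin L$. By Proposition \ref{prime}, $P\notin L+N_\bz$ for some $\bz\in\CC^n$. By Proposition \ref{key}, $P$ is non-zero at some point of $\V_c(L+N_\bz)\subseteq\V(I)$. Hence $E_{\V(I)}\subseteq\sqrt I$, and the three sets coincide. In particular $E_{\V(I)}$ is a right ideal, so it equals $\J(\V(I))$.
\end{proof}

\noindent The same two propositions describe the radical without reference to primes.

\begin{corollary}
For every right ideal $I$ we have $\sqrt I=\bigcap_{\bz\in\CC^n}(I+N_\bz)$.
\end{corollary}

\begin{proof}
An element of $\sqrt I$ vanishes on each $\V_c(I+N_\bz)$, so it belongs to each $I+N_\bz$ by Proposition \ref{key}. The other inclusion follows from Proposition \ref{prime}.
\end{proof}

\begin{remark}
Let $\ba\in\V(I)$. Evaluation at $\ba$ belongs to the space $W$ attached to $K=I+N_\ba$, so it is a sum of common eigenvectors. By \eqref{eigen}, there are $\bb_1,\ldots,\bb_m\in\V_c(I)$ and $u_1,\ldots,u_m\in\HH$ such that
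\[P(\ba)=u_1P(\bb_1)+\cdots+u_mP(\bb_m)\qquad\text{for all } P\in\HH[\bq].\]
This identity takes the place of the interpolation on spheres used in \cite{GSV2,AP2,ACP}.
\end{remark}

\end{document}
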